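\documentclass{elsart}

\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\epf}{\hfill$\Box$}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\usepackage{amsfonts,amssymb}

\begin{document}

\begin{frontmatter}

\title{Hopf simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call an algebra Hopf simple if some Hopf algebra acts on it without non-trivial
stable ideals. We prove that a finite-dimensional algebra over an arbitrary field
$F$ is Hopf simple if and only if it is Frobenius. Unless $F$ is algebraic over a
finite field, the Hopf algebra can be chosen cosemisimple. It can be chosen
involutory if and only if the trace form of the Frobenius algebra is either
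non-degenerate or zero. The first result extends to complete and to connected
graded algebras finite over the center and, Zariski locally, to all affine algebras
finite over the center.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s1}

Gradings by finite groups, groups of automorphisms and Lie algebras of derivations
are all instances of Hopf algebra actions. In each case the structure theory begins
with the same question: which algebras have no non-trivial ideals compatible with
the additional structure? The classical answers are short lists. In \cite{Se} it
was shown that a differentially simple commutative affine algebra of characteristic
zero is regular. In \cite{Bl} differentially simple rings with a minimal ideal were
described in terms of simple rings and truncated polynomials. In \cite{BSZ}
finite-dimensional graded simple algebras over an algebraically closed field of
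suitable characteristic were proved to be semiprimitive, and were identified with
matrix algebras over twisted group algebras.

For actions of other Hopf algebras new examples appear. Algebras simple with
respect to the Sweedler algebra and the Taft algebras were classified in \cite{G1}
and \cite{G2}. They need not be semiprimitive even in characteristic zero. The main
general restriction is due to Skryabin. It follows from \cite[Theorem 4.2]{S1} that
a finite-dimensional algebra which is simple under the action of a Hopf algebra is
Frobenius. In \cite{S2} he proved that an Artinian algebra of this kind is
quasi-Frobenius. A related theorem for finite tensor categories was obtained in
\cite{CSZ}. In positive dimension there is the theorem of \cite{WZ} that affine
Noetherian PI Hopf algebras are Gorenstein.

Frobenius algebras form a far larger class than any of the lists above, so one might
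expect further restrictions. We prove that there are none: every Frobenius algebra
is simple under a suitable action, which we write down explicitly. This determines
all finite-dimensional algebras for which the question above has a positive answer
with respect to some Hopf algebra. We also settle the question for cosemisimple and
for involutory Hopf algebras. These are two natural classes containing the Hopf
algebras responsible for gradings by finite groups. Our results describe the
underlying algebras. We do not classify the actions, and the Hopf algebras we
construct are infinite-dimensional.

Section \ref{s2} translates actions into the language of bimodules. Section \ref{s3}
contains the basic construction. In Section \ref{s4} we apply it to Frobenius
algebras over fields, polynomial rings and power series rings. In Section \ref{s5} we
extend Skryabin's restriction to algebras finite over such rings. The main result,
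Theorem \ref{T3}, is in Section \ref{s6}. There we also show that cosemisimplicity
imposes no further restriction unless the ground field is algebraic over a finite
field (Theorem \ref{T4}). Thus the semiprimitivity proved in \cite{BSZ} fails in
this generality as badly as it can. Finally, Theorem \ref{T5} shows that in the
involutory case the only further obstruction is the one given by the trace argument
of \cite{L}.

\section{Preliminaries}\label{s2}

The ground field $F$ is arbitrary. Algebras are associative, with $1\ne 0$, and $F$
acts centrally on all bimodules. The antipode $S$ of a Hopf algebra is assumed to be
bijective. We say that a Hopf algebra $H$ {\it acts} on an algebra $A$ if $A$ is a
left $H$-module with
$$
h(ab)=\sum (h_{(1)}a)(h_{(2)}b),\qquad h1=\varepsilon(h)1 .
$$
If $0$ and $A$ are the only $H$-stable ideals, then $A$ is {\it $H$-simple}. An
algebra is {\it Hopf simple} if it is $H$-simple for some action of some $H$. A Hopf
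algebra is {\it involutory} if $S^2=\mathrm{id}$.

\subsection{Measuring matrices and frames}\label{ss1}

Let $c=(c_{ij})$ be an $n\times n$ matrix over the ring $\End_FA$. We call $c$
{\it measuring} if $a\mapsto (c_{ij}(a))$ is a unital homomorphism
$A\rightarrow M_n(A)$. We write $c^t=(c_{ji})$, and $c^*=(c^{-1})^t$ if $c$ is
invertible. The entries do not commute, so $c^*$ need not be invertible.

A measuring matrix defines a bimodule $B_c$. This is the free right $A$-module with
basis $e_1,\ldots,e_n$ and left action
\begin{equation}\label{e1}
ae_j=\sum_i e_ic_{ij}(a).
\end{equation}
A {\it frame} of a bimodule is a finite family which is a basis both on the left and
on the right. By (\ref{e1}), the $e_i$ form a frame of $B_c$ exactly when $c$ is
invertible, and then
\begin{equation}\label{e2}
e_ia=\sum_j c^*_{ij}(a)e_j .
\end{equation}
It follows from (\ref{e2}) that $c^*$ is again measuring. Conversely, any frame
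determines an invertible measuring matrix by (\ref{e1}).

The left $A$-linear maps $f:B_c\rightarrow A$ form a bimodule, with
$(afb)(x)=f(xa)b$. If $c$ is invertible and $f_j(e_i)=\delta_{ij}$, then (\ref{e2})
gives $af_j=\sum_i f_ic^*_{ij}(a)$. Hence
\begin{equation}\label{e3}
\Hom_A(B_c,A)\cong B_{c^*}.
\end{equation}

\subsection{Chains and actions}\label{ss2}

A {\it chain} on $A$ is a sequence $c^{(k)}$, $k\in{\bf Z}$, of invertible measuring
matrices with $c^{(k+1)}=(c^{(k)})^*$. An ideal is {\it stable} under a matrix or a
chain if it is preserved by all entries. The next lemma is the usual construction of
free Hopf algebras \cite{T}, \cite{M}.

\begin{Lemma}\label{L1}
For any family of chains on $A$ there is a Hopf algebra $H$ acting on $A$ whose
stable ideals are the ideals stable under all these chains. If $c^{(2)}=c^{(0)}$ in
each chain, then $H$ can be chosen involutory.
\end{Lemma}

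{\em Proof.} For each chain take matrices $u^{(k)}$ of free generators and impose
the relations
$$
u^{(k)}(u^{(k+1)})^t=1=(u^{(k+1)})^tu^{(k)}.
$$
The formulas
$$
\Delta(u^{(k)}_{ij})=\sum_l u^{(k)}_{il}\otimes u^{(k)}_{lj},\qquad
\varepsilon(u^{(k)}_{ij})=\delta_{ij},\qquad S(u^{(k)}_{ij})=u^{(k+1)}_{ji}
$$
respect these relations and define a Hopf algebra with bijective antipode. Let
$u^{(k)}_{ij}$ operate as $c^{(k)}_{ij}$. The rules for an action hold on the
generators, hence on $H$. If $c^{(2)}=c^{(0)}$, then $c^{(k+2)}=c^{(k)}$ for all $k$,
and we may read $k$ modulo $2$. \epf

Conversely, suppose that $H$ acts on $A$. A finite-dimensional right $H$-comodule has
a coefficient matrix $(h_{ij})$, with $\Delta(h_{ij})=\sum_l h_{il}\otimes h_{lj}$ and
$\varepsilon(h_{ij})=\delta_{ij}$. Its image $c$ over $\End_FA$ is measuring and
invertible, and $c^*$ is the image of the coefficient matrix $(S(h_{ji}))$. We call
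such $c$ the {\it matrices of the action}. Their entries span the image of $H$. Since
$S$ is bijective, $c\mapsto c^*$ maps the set of these matrices onto itself.

\subsection{Restriction of scalars}\label{ss3}

Let $L/F$ be a finite field extension and $A_L=A\otimes L$.

\begin{Lemma}\label{L2}
A chain $c^{(k)}$ on the $L$-algebra $A_L$ gives a chain $\tilde c^{(k)}$ on $A$. An
ideal $I$ is stable under $\tilde c^{(k)}$ if and only if $I\otimes L$ is stable under
$c^{(k)}$. If $c^{(2)}$ equals $c^{(0)}$, or is conjugate to it by a matrix over $L$,
then $\tilde c^{(2)}$ equals $\tilde c^{(0)}$, or is conjugate to it by a matrix over
$F$, respectively.
\end{Lemma}

{\em Proof.} We have $\End_LA_L=(\End_FA)\otimes L$. Let $\pi:L\rightarrow M_l(F)$ be
the regular representation. Since $L$ is commutative, $\pi^t$ is also a faithful
representation. Apply $\pi$ to the coefficients of $c^{(k)}$ for even $k$, and $\pi^t$
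for odd $k$. The resulting matrices are measuring. Substitution commutes with
inversion, while transposition interchanges $\pi$ and $\pi^t$. So they form a chain,
and the remaining claims are clear. \epf

\subsection{Frobenius algebras}\label{ss4}

Let $R$ be a central subalgebra of $A$. Then $A$ is {\it Frobenius over} $R$ if it is
a finitely generated projective $R$-module and there is an $R$-linear map
$\varphi:A\rightarrow R$ for which the pairing $\varphi(ab)$ is perfect. Such a
$\varphi$ is a {\it Frobenius form}. Its existence means that $\Hom_R(A,R)\cong A$ as
left $A$-modules. A composite of Frobenius forms is a Frobenius form, and so is
$a\mapsto\varphi(ua)$ for a unit $u$. We call $A$ {\it locally Frobenius over} $R$ if
there are $f_1,\ldots,f_l$ generating the unit ideal of $R$ such that each $A_{f_i}$
is Frobenius over $R_{f_i}$.

By a {\it base ring} of dimension $d\ge 0$ we mean one of the rings
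$$
F[t_1,\ldots,t_d]_f\quad (f\ne 0),\qquad F[[t_1,\ldots,t_d]].
$$
A base ring is a regular domain. Each of its maximal ideals has finite codimension
and is generated by a regular sequence of length $d$.

\section{Frames in the tensor square}\label{s3}

In this section $R$ is a commutative algebra over which all finitely generated
projective modules are free, and $A$ is Frobenius over $R$ of rank $n$. We assume
that the Frobenius form $\varphi$ and a unit $q\in R$ satisfy
\begin{equation}\label{e4}
\varphi(1)=0,\qquad q+q^{-1}=2-n .
\end{equation}
The construction below was suggested by the flag $R\subset\ker\varphi\subset A$, which
was used for commutative algebras in \cite{HJNY}.

Choose bases $x_i$, $y_i$ of $A$ with $\varphi(y_ix_j)=\delta_{ij}$. Thus
$$
\sum_i x_i\varphi(y_ia)=a=\sum_i\varphi(ax_i)y_i .
$$
Let $\nu$ be the Nakayama automorphism, $\varphi(\nu(a)b)=\varphi(ba)$. It preserves
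$\varphi$. In the bimodule $B=A\otimes_RA$ and in $A$ consider the elements
$$
o=1\otimes 1,\qquad C=\sum_i x_i\otimes y_i,\qquad C'=\sum_i y_i\otimes x_i,\qquad
z=\sum_i y_ix_i .
$$
They do not depend on the choice of dual bases, so $\nu(z)=z$. Also $\varphi(za)$ is
the trace of right multiplication by $a$. In particular $\varphi(z)=n$.

Define a pairing $B\times B\rightarrow A$ by
$$
\la a\otimes b,\,a'\otimes b'\ra=a\,\varphi(ba')\,b' .
$$
It is left $A$-linear in the first argument and right $A$-linear in the second, and
$\la \xi a,\eta\ra=\la \xi,a\eta\ra$. The dual basis formulas give
\begin{equation}\label{e5}
\begin{array}{c}
\la C,a\otimes b\ra=\la a\otimes b,C\ra=ab,\qquad
\la C,C'\ra=\la C',C\ra=z,\\
\la C',a\otimes b\ra=\nu(a)b,\qquad \la a\otimes b,C'\ra=a\nu^{-1}(b).
\end{array}
\end{equation}

\begin{Lemma}\label{L3}
There are free $R$-submodules $M,M'\subset B$ of rank $n$ such that the pairing takes
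values in $R$, and is perfect, both on $M\times M'$ and on $M'\times M$. If $z=0$ and
$q=1$, then also $\la\xi,\eta\ra=\la\eta,\xi\ra$ for all $\xi\in M$, $\eta\in M'$.
\end{Lemma}

{\em Proof.} Pick $s\in A$ with $\varphi(s)=1$. The map $a\mapsto\varphi(as)$ splits
off $R1$. Hence $\ker\varphi=R1\oplus V$ and $A=R1\oplus V\oplus Rs$, with $V$ free of
rank $n-2$. The element $1$ is orthogonal to $\ker\varphi$ on both sides, so the form
$\varphi(vw)$ is perfect on $V$. Put
$$
a_0=(q^{-1}-1)s,\qquad b_0=-z-\nu(a_0).
$$
Then $\varphi(a_0)=q^{-1}-1$, and $\varphi(b_0)=1-n-q^{-1}=q-1$ by (\ref{e4}). For
$v,w\in V$ set
$$
\alpha(v)=v\otimes 1-1\otimes\nu(v),\qquad \beta(w)=qw\otimes 1-1\otimes w,
$$
$$
D=C+a_0\otimes 1+1\otimes b_0,
$$
$$
M=Ro+\alpha(V)+RD,\qquad M'=RC'+\beta(V)+Ro .
$$
For $\xi$ labelling a row and $\eta$ labelling a column, the values of the pairing are
$$
\begin{array}{c|ccc}
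\la\xi,\eta\ra & C' & \beta(w) & o\\ \hline
o & 1 & 0 & 0\\
\alpha(v) & 0 & -q\varphi(wv) & 0\\
D & 0 & q\varphi(b_0w) & q
\end{array}
\qquad\quad
\begin{array}{c|ccc}
\la\eta,\xi\ra & C' & \beta(w) & o\\ \hline
o & 1 & 0 & 0\\
\alpha(v) & 0 & -\varphi(wv) & 0\\
D & 0 & -\varphi(wa_0) & q^{-1}
\end{array}
$$
The first two rows follow at once from (\ref{e5}) and
$\varphi(1)=\varphi(v)=\varphi(w)=0$. For the last row we have
\begin{eqnarray*}
\la D,C'\ra&=&z+a_0+\nu^{-1}(b_0)=0,\\
\la C',D\ra&=&z+\nu(a_0)+b_0=0,\\
\la D,\beta(w)\ra&=&(q-1)w+q\varphi(b_0w)-\varphi(b_0)w=q\varphi(b_0w),\\
\la\beta(w),D\ra&=&(q-1)w+q\varphi(a_0)w-\varphi(wa_0)=-\varphi(wa_0),\\
\la D,o\ra&=&1+\varphi(b_0)=q,\\
\la o,D\ra&=&1+\varphi(a_0)=q^{-1}.
\end{eqnarray*}
Let $v,w$ run through a basis of $V$. Then both tables become block triangular
$n\times n$ matrices over $R$ with invertible diagonal blocks. This proves the first
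claim. If $z=0$ and $q=1$, then $a_0=b_0=0$ and the two tables coincide. \epf

\begin{Proposition}\label{P1}
Under the assumptions of this section there is a chain $c^{(k)}$ of $R$-linear
operators on $A$ with the following properties.
\begin{enumerate}
\item[\rm (i)] Each proper ideal stable under $c^{(0)}$ lies in $\m A$ for some
maximal ideal $\m$ of $R$.
\item[\rm (ii)] The matrices $c^{(2)}$ and $c^{(0)}$ are conjugate by an element of
$GL_n(R)$.
\item[\rm (iii)] If $z=0$ and $q=1$, then $c^{(2)}=c^{(0)}$.
\end{enumerate}
\end{Proposition}

{\em Proof.} Choose an $R$-basis $e^{(0)}$ of $M$. By Lemma \ref{L3} the equations
$$
\la e^{(k)}_i,e^{(k+1)}_j\ra=\delta_{ij}
$$
determine $R$-bases $e^{(k)}$ for all $k\in{\bf Z}$, of $M$ for even $k$ and of $M'$
for odd $k$.

The left $A$-linear map $B\rightarrow A^n$, $\xi\mapsto(\la\xi,e^{(k+1)}_j\ra)_j$,
takes $e^{(k)}$ to the standard basis. It is a surjection of free $R$-modules of the
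same rank $n^2$, hence a bijection. So $e^{(k)}$ is a left basis of $B$. Pairing on
the other side with $e^{(k-1)}$, we see that it is also a right basis.

Let $c^{(k)}$ be the matrix of the frame $e^{(k)}$. By (\ref{e1}) and (\ref{e2}),
$$
c^{(k+1)}_{ij}(a)=\la e^{(k)}_i,ae^{(k+1)}_j\ra=\la e^{(k)}_ia,e^{(k+1)}_j\ra
=(c^{(k)})^*_{ij}(a).
$$
Thus we have a chain. Since $e^{(2)}$ and $e^{(0)}$ are bases of the same $R$-module,
(ii) holds. In case (iii) these bases coincide by Lemma \ref{L3}.

Let $I\ne A$ be stable under $c^{(0)}$. Then $IB\subseteq BI$ by (\ref{e1}). The
$R$-module $A/I$ is non-zero and finitely generated. So there are a maximal ideal $\m$
and an $R$-linear surjection $\psi:A\rightarrow R/\m$ with $\psi(I)=0$. Take $b$ with
$\psi(b)=1$. The map $\mathrm{id}\otimes\psi:B\rightarrow A/\m A$ vanishes on $BI$.
For $a\in I$ it sends the element $a\otimes b$ of $IB$ to the class of $a$. Hence
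$I\subseteq\m A$. \epf

\section{Hopf simplicity of Frobenius algebras}\label{s4}

We now have to arrange the conditions (\ref{e4}). The second one only requires a
quadratic extension of the ground field. For the first one we need a simple remark.

\begin{Lemma}\label{L4}
Let $A$ be Frobenius over $F$ and $\dim A\ge2$. Then for some finite extension $L/F$
the algebra $A_L$ has a Frobenius form vanishing at $1$.
\end{Lemma}

{\em Proof.} It suffices to find a unit in $\ker\varphi$ when $F$ is algebraically
closed. The non-units form a finite union of irreducible hypersurfaces $Z_i$, given by
the determinants in the simple factors of $A$. If the hyperplane $\ker\varphi$ lies in
this union, then it equals some $Z_i$. But $AZ_iA\subseteq Z_i$, while $\ker\varphi$ is
non-zero and contains no non-zero ideal. \epf

\begin{Theorem}\label{T1}
An algebra which is Frobenius over a base ring $R$ is Hopf simple.
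\end{Theorem}

{\em Proof.} First let $R=F$. We may assume that $\dim A\ge 2$. By Lemma \ref{L4} the
conditions (\ref{e4}) can be met over a finite extension $L$. Proposition \ref{P1}(i)
for the ring $L$ and Lemma \ref{L2} give a chain on $A$ whose only proper stable ideal
is $0$. Now Lemma \ref{L1} applies.

Let $d\ge1$. The ring $F[t_1,\ldots,t_d]_f$ is the quotient of a polynomial ring by one
equation. After the change of variables used in Noether normalization it becomes
$R'[x]/(g)$, with $R'$ a polynomial ring and $g$ monic. So it is Frobenius over $R'$,
and so is $A$. We may therefore assume that $R$ is a polynomial ring or a power series
ring. Finitely generated projective modules over such rings are free, in the first case
by the Quillen--Suslin theorem.

Let $R_N$ be the subring of polynomials, respectively power series, in
$t_1^N,\ldots,t_d^N$. The monomials with all exponents less than $N$ form a basis of
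$R$ over $R_N$. The coordinate $\lambda_N$ at $(t_1\cdots t_d)^{N-1}$ is a Frobenius
form. We will use the following observation.
\begin{quote}
$(\ast)$ If a monomial occurs in $r\in R$, then for all large $N$ the coordinate of $r$
at this monomial is a unit of $R_N$.
\end{quote}

Let $\varphi:A\rightarrow R$ be a Frobenius form and $r_0=\varphi(1)$. We claim that for
large $N$ there is a unit $u\in R$ with $\lambda_N(ur_0)=0$. If $r_0$ is a polynomial,
take $u=1$. Otherwise $R$ is local. By $(\ast)$ there is a monomial $w\ne1$ for which
$\lambda_N(wr_0)$ is a unit, and we take
$$
u=\lambda_N(wr_0)-\lambda_N(r_0)w .
$$
Hence $a\mapsto\lambda_N(u\varphi(a))$ is a Frobenius form of $A$ over $R_N$ vanishing
at $1$.

For each large $N$ choose a finite extension $L_N/F$ containing the required $q$, and
apply Proposition \ref{P1} to $A\otimes L_N$ over $R_N\otimes L_N$. By Lemmas \ref{L2}
and \ref{L1}, all these chains together give an action of a Hopf algebra on $A$. If $I$
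is a proper stable ideal, then for every large $N$ we have
$$
I\subseteq\m_N(A\otimes L_N)
$$
with $\m_N$ maximal in $R_N\otimes L_N$.

Suppose that $0\ne a\in I$, and let $r$ be a non-zero coordinate of $a$ in an $R$-basis
of $A$. Then all coordinates of $r$ over $R_N$ lie in $\m_N$. For large $N$ this
contradicts $(\ast)$. Hence $I=0$. \epf

\section{Frobenius property of Hopf simple algebras}\label{s5}

In this section $A$ is an $H$-simple algebra which is a finite module over a central
base ring $R\subseteq A$ of dimension $d$. We denote by $K$ the field of fractions of
$R$. The letter $c$ always stands for a matrix of the action. We will use two known
results.

\begin{Proposition}\label{P2}
Let a Hopf algebra $H$ act on an algebra $\Lambda$.
\begin{enumerate}
\item[\rm (i)] {\rm\cite[Theorem 2.2]{SVO}} If $\Lambda$ has a right Artinian classical
right quotient ring, then the action extends to this ring.
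\item[\rm (ii)] {\rm\cite{S2}} If $\Lambda$ is right Artinian and has no non-zero
nilpotent $H$-stable ideals, then $\Lambda$ is quasi-Frobenius. \epf
\end{enumerate}
\end{Proposition}

Stable ideals will be produced as follows.

\begin{Lemma}\label{L5}
Let $\mathcal X$ be a class of right $A$-modules closed, up to isomorphism, under all
operations $X\mapsto X\otimes_AB_c$. If a non-zero element of $A$ annihilates all
members of $\mathcal X$, then all of them are zero.
\end{Lemma}

{\em Proof.} Let $I$ be the common annihilator. We have
$X\otimes_AB_c=\bigoplus_j X\otimes e_j$, and by (\ref{e2})
$$
(x\otimes e_i)a=\sum_j xc^*_{ij}(a)\otimes e_j .
$$
Hence $I$ is stable under all $c^*$, that is, under $H$. So $I=A$. \epf

For a finitely generated left module $M$ there is an isomorphism of right modules
\begin{equation}\label{e6}
\Ext^k_A(B_c\otimes_AM,A)\cong\Ext^k_A(M,A)\otimes_AB_{c^*}.
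\end{equation}
Indeed, for free $M$ and $k=0$ it follows from (\ref{e3}), and is natural in $M$. The
general case is obtained from a free resolution, because $B_c$ and $B_{c^*}$ are free on
both sides.

\begin{Lemma}\label{L6}
The $R$-module $A$ is torsion free, and $Q=K\otimes_RA$ is quasi-Frobenius.
\end{Lemma}

{\em Proof.} Let $Y\ne0$ be an $A$-bimodule finitely generated on both sides. The left
and right multiplications by $R$ generate a commutative algebra $\Gamma$ of operators on
$Y$. For either $R$-module structure on $Y$ we have $\Gamma\subseteq\End_RY$. So $\Gamma$
is finite over both images of $R$, and these images have the same Krull dimension.
Therefore $Y$ is $R$-torsion on the left if and only if it is $R$-torsion on the right.

Let $T$ be the ideal of $R$-torsion elements of $A$. The bimodule $TB_c$ is torsion on
the left, hence on the right, and so it lies in $\bigoplus_i e_iT$. By (\ref{e1}) the
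ideal $T$ is $H$-stable. Since $1\notin T$, we get $T=0$.

Now $Q$ is an Artinian classical quotient ring of $A$. The action extends to $Q$ by
Proposition \ref{P2}(i). Every non-zero ideal of $Q$ meets $A$, so $Q$ is $H$-simple, and
Proposition \ref{P2}(ii) applies. \epf

\begin{Lemma}\label{L7}
We have $\Ext_A^{d+1}(M,A)=0$ for all finitely generated $M$. If $M$ is
finite-dimensional, then $\Ext^k_A(M,A)=0$ for all $k\ne d$.
\end{Lemma}

{\em Proof.} Let $J^\bullet$ be a finite injective resolution of $R$ and put
$\Omega=\Hom_R(A,J^\bullet)$. This is a bounded complex of injective left $A$-modules with
finitely generated cohomology. In the derived category of $A$ we have
$$
\Hom(M,\Omega[k])=\Ext^k_R(M,R).
$$
The complex $K\otimes_R\Omega$ is quasi-isomorphic to $\Hom_K(Q,K)$. By Lemma \ref{L6},
$Q$ is a direct summand of $\Hom_K(Q,K)^l$ for some $l$.

Derived Hom between bounded complexes with finitely generated cohomology commutes with
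central localization. Clearing denominators, we find $0\ne r\in R$ such that
$r\cdot\mathrm{id}_A$ factors through $\Omega^l$. Hence $r$ annihilates $\Ext^k_A(M,A)$
whenever $\Ext^k_R(M,R)=0$. The latter holds in both cases of the lemma.

Both classes of modules $M$ are closed under $M\mapsto B_c\otimes_AM$. For each fixed $k$
it remains to apply (\ref{e6}) and Lemma \ref{L5}. \epf

Consider the left $A$-module $\omega=\Hom_R(A,R)$. For a finite-dimensional right module
$X$ put $\delta(X)=\dim_F X\otimes_A\omega$.

\begin{Lemma}\label{L8}
The $R$-module $A$ and the $A$-module $\omega$ are projective. If $c$ has size $n$, then
$\delta(X\otimes_AB_c)=n\,\delta(X)$ for every finite-dimensional right module $X$.
\end{Lemma}

{\em Proof.} Let $\m$ be a maximal ideal of $R$ and $r_1,\ldots,r_j$ a maximal $A$-regular
sequence in $\m$. Then $A'=A/(r_1,\ldots,r_j)A$ has a non-zero submodule $M$ annihilated by
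$\m$, and $M$ is finite-dimensional. By Rees' lemma,
$$
\Ext^j_A(M,A)\cong\Hom_A(M,A')\ne0 .
$$
So $j=d$ by Lemma \ref{L7}. By the Auslander--Buchsbaum formula, $A$ is projective over $R$.

Now $\m$ is generated by an $A$-regular sequence of length $d$. For finitely generated
modules $M$ over $\bar A=A/\m A$, Rees' lemma gives
$$
\Ext^k_{\bar A}(M,\bar A)\cong\Ext^{k+d}_A(M,A).
$$
The case $k=1$ shows that $\bar A$ is quasi-Frobenius. The case $k=0$ then shows that each
simple right $\bar A$-module has the form $\Ext^d_A(M,A)$ with $M$ finite-dimensional. Every
simple right $A$-module arises in this way for some $\m$.

The $\bar A$-module $\omega/\m\omega=\Hom_{R/\m}(\bar A,R/\m)$ is injective, hence
projective. Since $A$ and $\omega$ are flat over $R$, for every simple right $\bar A$-module
$X$ we have
$$
\mathrm{Tor}_1^A(X,\omega)=\mathrm{Tor}_1^{\bar A}(X,\omega/\m\omega)=0 .
$$
So, after completion at any $\m$, the projective cover of $\omega$ has zero kernel. Hence
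$\omega$ is projective.

If $X=\Ext^d_A(M,A)$ with $M$ finite-dimensional, then
$$
X\otimes_A\omega\cong\Ext^d_A(M,\omega)\cong\Ext^d_R(M,R),
$$
and so $\delta(X)=\dim M$. By (\ref{e6}),
$$
\delta(X\otimes_AB_{c^*})=\dim B_c\otimes_AM=n\,\delta(X).
$$
Every matrix of the action has the form $c^*$, so the formula holds for simple $X$. Both of
its sides are additive on short exact sequences. \epf

In the last step we consider an extremal ratio of ranks, following an idea of \cite{S1}.

\begin{Theorem}\label{T2}
Let $A$ be a Hopf simple algebra which is a finite module over a central base ring
$R\subseteq A$. Then $A$ is locally Frobenius over $R$.
\end{Theorem}

{\em Proof.} Let $X$ be a simple right module annihilated by $\m$. Both $X$ and
$X\otimes_A\omega$ have dimension at most $\mathrm{rank}_RA$ over $R/\m$. Hence the ratio
$\delta(X)/\dim X$ takes finitely many values on simple modules. Let $b/a$ be the largest of
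them, in lowest terms.

For each $\m$, the choice of $b/a$ means that the top of $(\omega/\m\omega)^a$ is a quotient
of the top of $(A/\m A)^b$. By Nakayama's lemma there is a map $A^b\rightarrow\omega^a$ which
becomes surjective after inverting an element outside $\m$. Thus there are non-zero
$f_1,\ldots,f_l$ generating the unit ideal of $R$, and projective $A_{f_i}$-modules $W_i$,
with
$$
A_{f_i}^b\cong\omega_{f_i}^a\oplus W_i .
$$
By the Krull--Schmidt theorem, the $Q$-modules $K\otimes_RW_i$ are pairwise isomorphic.

Suppose that they are non-zero. Let $T_i\subseteq A_{f_i}$ be the trace ideal of $W_i$, the
sum of the images of all maps $W_i\rightarrow A_{f_i}$. All $T_i$ span the same non-zero ideal
of $Q$ over $K$. So there is a non-zero $y\in A\cap T_1\cap\cdots\cap T_l$.

Let $\mathcal X$ be the class of finite-dimensional right modules with $a\,\delta(X)=b\dim X$.
It contains a simple module. By Lemma \ref{L8} it is closed under $X\mapsto X\otimes_AB_c$.
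Any finite-dimensional module is a direct sum of modules $X'$ on each of which some $f_i$ is
invertible, and for such a summand
$$
b\dim X'-a\,\delta(X')=\dim X'\otimes_{A_{f_i}}W_i\ge0 .
$$
For $X\in\mathcal X$ all these tensor products vanish, and therefore $X'T_i=0$. Thus $y$
annihilates $\mathcal X$, contrary to Lemma \ref{L5}.

Hence all $W_i$ are zero. Comparing ranks over $R$, we get $a=b=1$. So
$\omega_{f_i}\cong A_{f_i}$ for all $i$. \epf

\section{Description of Hopf simple algebras}\label{s6}

Recall that an affine algebra finite over its center is finite over a central polynomial
subalgebra, by the Artin--Tate lemma and Noether normalization. If the algebra is connected
graded, that is, $A=\bigoplus_{i\ge0}A_i$ with $A_0=F$, then this subalgebra can be chosen
graded. We can now state our main result.

\begin{Theorem}\label{T3}
Let $F$ be an arbitrary field and $A$ an algebra which is a finite module over a central
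subalgebra $R$. Suppose that one of the following holds:
\begin{enumerate}
\item[\rm (a)] $R=F$;
\item[\rm (b)] $R=F[[t_1,\ldots,t_d]]$;
\item[\rm (c)] $A$ is connected graded and $R$ is a graded polynomial subalgebra.
\end{enumerate}
Then $A$ is Hopf simple if and only if $A$ is Frobenius over $R$.

If $R$ is a polynomial subalgebra and no grading is assumed, then $A$ is locally Frobenius over
$R$ if and only if there are non-zero $f_1,\ldots,f_l$ generating the unit ideal of $R$ for
which all $A_{f_i}$ are Hopf simple.
\end{Theorem}

{\em Proof.} We combine Theorems \ref{T1} and \ref{T2}. In cases (a) and (b) the ring $R$ is
local, so a locally Frobenius algebra is Frobenius. In case (c), if $A$ is Hopf simple, then
$\omega$ is a graded projective module over a connected algebra. Hence it is free, and its rank
is $1$ by comparison of ranks over $R$. The last claim follows from the same two theorems for
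the base rings $R_{f_i}$. \epf

{\em Remark.} In case (a) the necessity is Skryabin's theorem, and it holds without
bijectivity of the antipode. In case (c) the action is not required to preserve the grading.
For ungraded affine algebras we have shown that Frobenius implies Hopf simple, and that Hopf
simple implies locally Frobenius. We do not determine which algebras between these two classes
are Hopf simple.

We now return to finite-dimensional algebras and restrict the class of Hopf algebras. It was
proved in \cite{S2} that a cosemisimple Hopf algebra of subexponential growth stabilizes the
Jacobson radical of any right Artinian algebra on which it acts. Without the growth condition
the situation is the opposite.

For $E\in GL_n(F)$, $n\ge2$, let $\mathcal B(E)$ be the Hopf algebra of \cite{DVL}. It is
generated by the entries of an $n\times n$ coefficient matrix $u$, with the relations saying
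that $E^{-1}u^tE$ is inverse to $u$. We use the main theorem of \cite{Bi}: over an algebraically
closed field, the category of $\mathcal B(E)$-comodules is equivalent to that of the quantum
group $\mathcal O_\zeta(SL_2)$, where
$$
\zeta+\zeta^{-1}=-\mathrm{tr}(E^tE^{-1}).
$$
In particular, $\mathcal B(E)$ is cosemisimple if $\zeta$ is not a root of unity. This
conclusion descends to any ground field.

\begin{Theorem}\label{T4}
Suppose that $F$ is not algebraic over a finite field. Then every finite-dimensional Frobenius
algebra is $H$-simple for a cosemisimple Hopf algebra of the form $H=\mathcal B(E)$.
\end{Theorem}

{\em Proof.} Take the chain on $A$ from the first paragraph of the proof of Theorem \ref{T1}.
If $A=F$, take the constant chain $(\mathrm{id})$. The only ideals stable under $c^{(0)}$ are
$0$ and $A$. By Proposition \ref{P1}(ii) and Lemma \ref{L2}, $c^{(2)}$ is conjugate to
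$c^{(0)}$ over $F$. Consider the block diagonal measuring matrix
$$
w=c^{(0)}\oplus c^{(1)}\oplus 1_2 .
$$
Then $w^*=c^{(1)}\oplus c^{(2)}\oplus1_2$ is conjugate to $w$ over $F$. The conjugating matrix
may be taken block diagonal, with an arbitrary invertible last $2\times2$ block. Transposing,
we get $w^{-1}=E^{-1}w^tE$, where
$$
E=E_0\oplus\left(\begin{array}{cc}0&1\\ \lambda&0\end{array}\right),
$$
$E_0$ is fixed and $0\ne\lambda\in F$ is arbitrary. So $u\mapsto w$ defines an action of
$\mathcal B(E)$ for which $A$ is simple.

We have $\mathrm{tr}(E^tE^{-1})=\tau+\lambda+\lambda^{-1}$, with $\tau$ independent of
$\lambda$. In characteristic zero, embed ${\bf Q}(\tau)$ in ${\bf C}$ and take for $\lambda$ an
integer so large that this sum has absolute value greater than $2$. In positive characteristic
we can make the sum transcendental over the prime field: take $\lambda=1$ if $\tau$ is
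transcendental, and $\lambda$ transcendental otherwise. In both cases $\zeta$ is not a root of
unity. \epf

For a finite-dimensional algebra let $t(a)$ be the trace of right multiplication by $a$. The
{\it trace form} is the symmetric form $t(ab)$.

\begin{Theorem}\label{T5}
A finite-dimensional algebra $A$ over an arbitrary field is $H$-simple for an involutory Hopf
algebra $H$ if and only if $A$ is Frobenius and its trace form is either non-degenerate or
zero.
\end{Theorem}

{\em Proof.} Let $A$ be $H$-simple with $S^2=\mathrm{id}$. It is Frobenius by Theorem \ref{T3}.
We recall the trace argument of \cite{L}. One has
$$
b(ha)=\sum h_{(2)}\bigl((S(h_{(1)})b)\,a\bigr),\qquad
(ha)b=\sum h_{(1)}\bigl(a\,(S(h_{(2)})b)\bigr).
$$
Taking traces in the first identity gives $t(ha)=\varepsilon(h)t(a)$. The second then gives
$t((ha)b)=t(a(S(h)b))$. So the radical of the trace form is an $H$-stable ideal, and it equals
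$0$ or $A$.

Conversely, let $A$ be Frobenius with zero trace form. Then $n=\dim A$ is zero in $F$, so
$n\ge2$ and $q=1$ satisfies (\ref{e4}). Extend scalars as in Lemma \ref{L4}. Since
$\varphi(za)=t(a)=0$ for all $a$, we have $z=0$. Proposition \ref{P1}(i), (iii) and Lemmas
\ref{L2} and \ref{L1} give the required action.

Finally, let the trace form be non-degenerate. Here we pass between a twisted group algebra and
the ordinary one, a device known from \cite{BBC} and \cite{MRV}. By Lemma \ref{L2} we may replace
$F$ by a finite extension. So we assume that $A=\prod_iM_{n_i}(F)$, that all $n_i$ are non-zero
in $F$, and that $F$ contains primitive roots of unity of the orders $n_i$.

Then $M_{n_i}(F)$ is a twisted group algebra of $G_i={\bf Z}_{n_i}\times{\bf Z}_{n_i}$. Let
$r_g$, $g\in G_i$, be its standard basis, normalized so that the identity of $G_i$ gives the
identity matrix. The algebra $A'=\prod_iF[G_i]$, with the corresponding basis $r'_g$, is a
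product of copies of $F$. Let $\gamma$ be an automorphism of $A'$ permuting these copies
transitively.

Below, $g$ and $g'$ run through the disjoint union of the $G_i$. Let $p_g:A\rightarrow A'$ send
$r_g$ to $r'_g$ and the other basis elements to zero, and define $p'_g:A'\rightarrow A$
similarly. For $g\in G_i$ let $X_g$ be the matrix of $r_g$ acting on the $i$th factor of
$\bigotimes_jF^{n_j}$. The maps
$$
r_g\mapsto r'_g\otimes X_g,\qquad r'_g\mapsto r_g\otimes (X_g^t)^{-1}
$$
are unital algebra homomorphisms. Composing them with $\gamma$ in between, we obtain a measuring
matrix on $A$:
$$
c=\sum_{g,g'}p'_{g'}\gamma p_g\otimes (X_{g'}^t)^{-1}\otimes X_g .
$$
It is a product of three invertible matrices, and
$$
c^{-1}=\sum_{g,g'}p'_g\gamma^{-1}p_{g'}\otimes X_{g'}^t\otimes X_g^{-1}.
$$
The same formula with all $X_g$ transposed gives the inverse of $c^t$. Hence
$(c^t)^{-1}=(c^{-1})^t$. So $c^*$ is invertible and $c^{**}=c$, and we have a chain of period
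two.

Any ideal $I$ of $A$ is a sum of some of the factors $M_{n_i}(F)$. Let $I'$ be the sum of the
corresponding $F[G_i]$. If $I$ is stable under $c$, then applying $c$ to the elements $r_g\in I$
shows that $\gamma(I')\subseteq I'$. Hence $I'$ is $0$ or $A'$, and Lemma \ref{L1} completes the
proof. \epf

For example, a finite-dimensional local algebra $A\ne F$ with residue field $F$ is simple under
an involutory Hopf algebra exactly when it is Frobenius and $\mathrm{char}~F$ is a prime dividing
$\dim A$.

In the commutative case Theorem \ref{T3} gives a counterpart of the regularity theorem for
differentially simple algebras.

\begin{Corollary}\label{C1}
Let $A$ be a commutative algebra which is either connected graded and affine, or complete
Noetherian local with residue field finite over $F$. Then $A$ is Hopf simple if and only if it
is Gorenstein.
\end{Corollary}

{\em Proof.} A system of parameters, homogeneous in the first case, generates a subalgebra $R$
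as in Theorem \ref{T3}. The algebra $A$ is Cohen--Macaulay exactly when it is free over $R$, and
then $\Hom_R(A,R)$ is its canonical module. \epf

By \cite[Theorem 6.1]{S1}, a finite-dimensional right coideal subalgebra of a weakly finite Hopf
algebra is Frobenius. This applies, in particular, to residually finite-dimensional Hopf
algebras. We obtain the converse.

\begin{Corollary}\label{C2}
A finite-dimensional algebra $A$ is isomorphic to a right coideal subalgebra of a residually
finite-dimensional Hopf algebra if and only if $A$ is Frobenius and admits a homomorphism
$\chi:A\rightarrow F$.
\end{Corollary}

{\em Proof.} The necessity follows from the theorem just quoted, with $\chi$ the restriction of
the counit. Conversely, make $A$ an $H$-simple algebra by Theorem \ref{T1}. The finite dual
$H^\circ$ is residually finite-dimensional, since $H$ is the union of its finite-dimensional
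subcoalgebras. The formula $\iota(a)(h)=\chi(ha)$ defines an algebra homomorphism
$\iota:A\rightarrow H^\circ$. Its kernel is a proper $H$-stable ideal, hence zero. Finally,
$\iota(a)(hh')=\iota(h'a)(h)$, which shows that
$\Delta(\iota(A))\subseteq\iota(A)\otimes H^\circ$. \epf

\begin{thebibliography}{99}

\bibitem{BSZ} Bahturin, Yu. A.; Sehgal, S. K.; Zaicev, M. V., {\it Finite dimensional graded
simple algebras}, arXiv preprint, 2005.

\bibitem{BBC} Banica, T.; Bichon, J.; Curran, S., {\it Quantum automorphisms of twisted group
algebras and free hypergeometric laws}, Proc. Amer. Math. Soc. 139 (2011), 3961--3971.

\bibitem{Bi} Bichon, J., {\it The representation category of the quantum group of a
non-degenerate bilinear form}, Comm. Algebra 31 (2003), 4831--4851.

\bibitem{Bl} Block, R. E., {\it Determination of the differentiably simple rings with a minimal
ideal}, Ann. of Math. (2) 90 (1969), 433--459.

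\bibitem{CSZ} Coulembier, K.; Stroi\'nski, M.; Zorman, T., {\it Simple algebras and exact module
categories}, arXiv:2501.06629.

\bibitem{DVL} Dubois-Violette, M.; Launer, G., {\it The quantum group of a non-degenerate
bilinear form}, Phys. Lett. B 245 (1990), 175--177.

\bibitem{G1} Gordienko, A. S., {\it Algebras simple with respect to a Sweedler's algebra action},
arXiv:1309.3664.

\bibitem{G2} Gordienko, A. S., {\it Algebras simple with respect to a Taft algebra action},
arXiv:1402.5272.

\bibitem{HJNY} Hoyois, M.; Jelisiejew, J.; Nardin, D.; Yakerson, M., {\it Hermitian K-theory via
oriented Gorenstein algebras}, J. Reine Angew. Math. 793 (2022), 105--142.

\bibitem{L} Linchenko, V., {\it Nilpotent subsets of Hopf module algebras}, in: Groups, Rings, Lie
and Hopf Algebras, Kluwer, Dordrecht, 2003, 121--127.

\bibitem{M} Manin, Yu. I., \textsc{Quantum groups and noncommutative geometry}, Centre de
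Recherches Math\'ematiques, Montr\'eal, 1988.

\bibitem{MRV} Musto, B.; Reutter, D.; Verdon, D., {\it A compositional approach to quantum
functions}, J. Math. Phys. 59 (2018), 081706.

\bibitem{Se} Seidenberg, A., {\it Differential ideals in rings of finitely generated type}, Amer.
J. Math. 89 (1967), 22--42.

\bibitem{S1} Skryabin, S., {\it Projectivity and freeness over comodule algebras}, Trans. Amer.
Math. Soc. 359 (2007), 2597--2623.

\bibitem{S2} Skryabin, S., {\it Structure of $H$-semiprime Artinian algebras}, Algebr. Represent.
Theory 14 (2011), 803--822.

\bibitem{SVO} Skryabin, S.; Van Oystaeyen, F., {\it The Goldie theorem for $H$-module algebras},
J. Algebra 305 (2006), 292--320.

\bibitem{T} Takeuchi, M., {\it Free Hopf algebras generated by coalgebras}, J. Math. Soc. Japan 23
(1971), 561--582.

\bibitem{WZ} Wu, Q.-S.; Zhang, J. J., {\it Noetherian PI Hopf algebras are Gorenstein}, Trans.
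Amer. Math. Soc. 355 (2003), 1043--1066.

\end{thebibliography}
\end{document}
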